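\documentclass[prl,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}

\title{Exact Optical Soliton Clusters and Their Gyroscopic Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homogeneous saturable medium supports {\em exact
soliton clusters}: rings of many well-separated solitons that have a
staircase phase, carry angular momentum, and emit no radiation. They
exist for phase steps equal to or slightly above $\pi/2$. Although they
sit at a maximum of the interaction potential, the angular momentum makes
them radially stable. A cluster of charge $m$ withstands any symmetric
perturbation of small size $\delta$ over the distance $\delta^{-m}$.
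For steps above $\pi/2$ it can be made to perform arbitrarily many turns,
and its effective moment of inertia is negative.
\end{abstract}

\maketitle

Spatial optical solitons exert forces on each other much as particles do
\cite{Science}, and it is natural to ask whether these forces can hold a
group of solitons together without any help from a waveguide. Rings of
solitons have been studied from this point of view for a quarter of a
century, by variational approximations and by simulations. In this Letter,
we give what is, to our knowledge, the first proof that ring clusters with
a staircase phase exist as {\em exact solutions} in a saturable bulk
medium. We also prove their long-distance radial stability and derive the
law of their rotation.

Let us first recall what is known. A ring of out-of-phase beams expands
\cite{necklace}. Desyatnikov and Kivshar \cite{DK} proposed to stabilize a
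ring of $N$ solitons by advancing the phase by $\theta=2\pi m/N$ from each
soliton to the next. From a Gaussian ansatz and simulations, they concluded
that rotating, radially stable clusters form for $0<\theta\le\pi/2$, and
that the ring expands for $\pi/2<\theta\le\pi$. Clusters were later linked
to vortices through the {\em azimuthons} \cite{azimuthon}, whose
approximate and numerical families include states with positive, negative,
and zero angular velocity. Long-lived rings have been found numerically for
competing \cite{competing} and nonlocal \cite{nonlocal} nonlinearities, and
inside flattop beams \cite{flattop}.

The {\em rigorous} constructions known to us produce different objects. The
rings of Wei and Yan \cite{WY} are held by an external potential. In a
homogeneous medium, Musso, Pacard, and Wei \cite{MPW} and Ao {\em et al.}
\cite{AMPW} balanced chains of in-phase and out-of-phase solitons against
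each other. These sign-changing networks are not single rings, and they
carry no angular momentum.

The physics behind our solutions is simple. Two neighbors at the distance
$d$ interact coherently with an energy $\sim-e^{-d}\cos\theta$. Near
$\theta=\pi/2$ this term is almost switched off, and two effects of the
order $e^{-2d}$ come into play: the {\em repulsion of second neighbors},
which are out of phase, and the {\em cross-phase attraction of first
neighbors}. We show that the attraction is the stronger one at every
saturation, so that it can cancel a weak coherent repulsion. The
equilibrium is a maximum of the potential. However, the overlapping tails
carry a circular current that depends sharply on $d$. If the radius changes
at a fixed angular momentum, the solitons have to start moving along the
ring, and this costs more energy than the potential releases. This is an
exact form of the stabilization by angular momentum suggested in
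Ref.~\cite{DK}.

To turn this picture into a proof, we take the model of Ref.~\cite{DK},
\begin{equation}\label{nls}
iE_z+\Delta_\perp E+g(E)=0,\qquad g(E)=f(|E|^2)E,
\end{equation}
with $f(I)=I/(1+sI)$, and we put $F(I)=\int_0^If$. Solutions with data in
$H^1$ are global, and they conserve the power $P=\int|E|^2$ and the
Hamiltonian $H=\int(|\nabla E|^2-F)$ \cite{Caz}. The angular momentum is
$M=\int E^*LE$, where $L=-i\partial_\varphi$.

By scaling we set the propagation constant to one, so that $0<s<1$ labels
the whole family of fundamental solitons $e^{iz}Q(r)$. The profile $Q$ is
positive and decreasing. It minimizes $\int|\nabla u|^2$ among nonzero
functions under the single constraint $\int[F(u^2)-u^2]=0$ \cite{BGK}.
From $Q=K_0*g(Q)/2\pi$ and the addition theorem for the modified Bessel
functions, we have $Q\le AK_0(r)$ and $Q=AK_0(r)+O(e^{-3r})$ at infinity.
Every derivative of $Q$ is $O(Q)$. The tail amplitude $A$ defines the key
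number $\Gamma$ of our theory,
\begin{equation}\label{Gamma}
A=\int_0^\infty I_0(r)\,g(Q)\,r\,dr,\qquad \Gamma=\frac{\pi^2A^2}{8},
\end{equation}
and we show below that $\Gamma>1$.

We place the solitons at the points ${\bf r}_n$ with polar coordinates
$(R,2\pi n/N)$, where $n$ is taken modulo $N$, and define
\begin{equation}\label{ans}
u=\sum_ne^{in\theta}Q_n,\quad Q_n=Q(\xi_n),\quad
\xi_n=|{\bf r}-{\bf r}_n|.
\end{equation}
The distances from ${\bf r}_0$ are $d_n=2R|\sin(\pi n/N)|$, and $d=d_1$.
This field belongs to the class $\cH$ of $H^1$ functions with
$E(r,\varphi+2\pi/N)=e^{i\theta}E(r,\varphi)$, which Eq.~(\ref{nls})
preserves. It is enough to work in the sector
$\Sigma=\{|\varphi|<\pi/N\}$. We write
$\ip{u}{v}={\rm Re}\int_\Sigma u^*v$, and $\|\cdot\|$ for the norm of
$H^1(\Sigma)$. Our results are the following three statements.

(A) {\em For each $s\in(0,1)$ there are $N_0$ and $\epsilon_0>0$ with the
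following property. If $N\ge N_0$, $N/4\le m\le N/2$, and
$\epsilon\equiv-\cos\theta\le\epsilon_0$, then Eq.~(\ref{nls}) has an
exponentially localized solution $e^{iz}U$, with $U\in\cH$ and
$\|U-u\|=O(K_0(d))$. Its spacing and angular momentum are}
\begin{gather}
d=\begin{cases}
\ln[\sqrt2\,(\Gamma-1)/\epsilon]+o(1), & 4m>N,\\
(N/\pi)^2\ln\Gamma\,[1+o(1)], & 4m=N,
\end{cases}\label{spacing}\\
M=2\pi A^2NRd\,K_0(d)\,[1+o(1)].\label{M}
\end{gather}
Here $o(1)$ refers to $\epsilon\to0$ in the first case and to
$N\to\infty$ in the second.

(B) {\em For each such cluster, all sufficiently small $\delta$, and every
input $E(0)\in\cH$ with $\|E(0)-U\|\le\delta$, there are functions
$\gamma(z)$ and $\Phi(z)$ such that}
\begin{equation}\label{stab}
\|E-e^{i(z+\gamma)}U(r,\varphi-\Phi)\|=O(\delta),\quad
0\le z\le\delta^{-m}.
\end{equation}

(C) {\em Let, in addition, $4m>N$ and $P[E(0)]=P[U]$, and let
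$\Delta M=2N\ip{LU}{E(0)-U}$ be the first-order change of $M$. Then, on the
same interval,}
\begin{gather}
\Phi(z)=\frac{\Delta M}{{\cal I}_{\rm eff}}\,z
+O\big(\delta+\delta^{1+1/(m+3)}z\big),\label{rot}\\
{\cal I}_{\rm eff}=-\frac{\pi^{3/2}A^2}{2(\Gamma-1)}\,NR^2d^{3/2}\,
[1+o(1)].\label{inertia}
\end{gather}
The constants in Eqs.~(\ref{stab}) and (\ref{rot}) depend on the cluster,
but not on $\delta$ or $z$.

We start with three properties of a {\em single soliton}. The first one is
$\Gamma>1$. The soliton equation and the Sobolev inequality
\begin{equation}\label{sob}
4\pi\int v^2\le\Big(\int|\nabla v|\Big)^2,
\end{equation}
used with $v=Q^2$, give
$\int|\nabla Q|^2<\int Q^4\le\pi^{-1}P_0\int|\nabla Q|^2$, where
$P_0=\int Q^2$. Hence $\pi<P_0\le A^2\int K_0^2=\pi A^2$, and
$\Gamma>\pi^2/8>1$.

The second property is that the operator $\cL_+=-\Delta+1-f-2p$ has no
radial zero mode. Here $f=f(Q^2)$ and $p=Q^2f'(Q^2)=f-sf^2$. We use the
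oscillation argument of Refs.~\cite{Kwong}. We have
\[
\cL_+Q=-2pQ,\qquad \cL_+(rQ')=2(f-1)Q,
\]
and the ratio $\kappa=(f-1)/p=1-2s+s(1-s)Q^2-Q^{-2}$ decreases with $r$. By
the minimizing property of $Q$, the operator has exactly one negative
eigenvalue. A radial zero mode would therefore change sign exactly once, at
some $r_*$. It would also be orthogonal to $[\kappa-\kappa(r_*)]pQ$, which
is impossible.

The third property is the Vakhitov--Kolokolov condition \cite{VK},
$\int\psi Q>0$ for the radial function $\psi=-\cL_+^{-1}Q$. Let $\zeta$ be
the decaying radial Green function of $\cL_+$ with the source at the
origin. It is positive near the origin and, by Sturm's theorem, it has one
zero $r_*$. Since $\int\zeta(f-1)Q=0$ and $\int\zeta pQ=-Q(0)/2$,
\begin{align*}
0&<\textstyle\int\zeta(\kappa-\kappa_*)pQ=\kappa_*Q(0)/2,\\
0&<\textstyle\int\zeta(f-f_*)Q=(f_*-1)\psi(0),
\end{align*}
where the star marks values at $r_*$. The first line gives $f_*>1$, and
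the second then gives $\psi(0)>0$. Each component of $\{\psi>0\}$ supplies
a negative direction of $\cL_+$. Thus, this set is either the whole plane,
and we are done, or a disk. Let $f_1$ and $\kappa_1$ be the values on its
boundary. We have $\int\psi pQ=\int\psi(f-1)Q=P_0/2$, so that
$0<\int\psi(\kappa-\kappa_1)pQ=(1-\kappa_1)P_0/2$. This means that
$sf_1^2<1$. The same two integrals give $\int\psi(sf^2-1)Q=0$, and therefore
\[
(1-sf_1^2)\textstyle\int\psi Q=s\int\psi(f^2-f_1^2)Q>0 .
\]
By the standard theory \cite{Weinstein}, the last two properties imply that
the real-linear operator $-\Delta+1-g'(Q)$ has the kernel spanned by $iQ$,
$Q_x$, and $Q_y$. They also imply that it is coercive in $H^1$ on the
functions orthogonal to this kernel and to $Q$.

Next, we estimate the {\em overlap of the solitons}. We let $d\to\infty$ in
the range
\begin{equation}\label{range}
d\lesssim N^2,\qquad 0\le\epsilon\lesssim e^{-d}.
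\end{equation}
Until we come to the dynamics, all constants are independent of $N$, $m$,
and $d$. We put $k_1=K_0(d)$ and
$k_2=K_0(2d)\simeq\sqrt{d/\pi}\,k_1^2$. In the range (\ref{range}),
$d_2=2d-O(1)$, while $d_n\ge\max(2.9,\,2|n|/\pi)\,d$ for $3\le|n|\le N/2$.

For two profiles $Q_a$ and $Q_b$ at a large distance $\ell$, we need three
integrals over the plane:
\begin{align}
\cJ(\ell)&=\textstyle\int g(Q_a)Q_b=2\pi A^2K_0(\ell)+O(e^{-5\ell/2}),
\nonumber\\
\cC(\ell)&=\textstyle\int Q_aQ_b=\pi A^2\ell K_1(\ell)+O(K_0(\ell)),
\label{pair}\\
\cX(\ell)&=\textstyle\int Q_a^2Q_b^2
=\tfrac12\pi^3A^4K_0(2\ell)\,[1+O(\ell^{-1/2})].\nonumber
\end{align}
The first formula follows from $\cJ=2\pi AQ+g(Q)*(Q-AK_0)$. The second
follows from $(1-\Delta)\cC=\cJ$ and $(1-\Delta)(\ell K_1)=2K_0$ by
variation of constants, and it may be differentiated twice. For the third,
we use the elliptic coordinates
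$\xi_{a,b}=\ell(\cosh\sigma\pm\cos\nu)/2$, in which
$d{\bf r}=\xi_a\xi_b\,d\sigma\,d\nu$. We then insert
$\xi Q^2(\xi)e^{2\xi}=\pi A^2/2+O((1+\xi)^{-1})$ and note that
$\int d\nu/(1+\xi_{a,b})=O(\ell^{-1/2})$.

In $\Sigma$ we write $u=Q_0+v$, where $|v|\le T=\sum_{n\ne0}Q_n$. In this
sector $\xi_n\ge\xi_0$ and $\xi_n+\xi_0\ge d_n$, so that $\xi_n\ge d_n/2$.
Summing over $n$, with Minkowski's inequality for the integrals, we obtain
\begin{equation}\label{tails}
\begin{gathered}
Q_0+T\lesssim e^{-3\xi_0/4},\qquad (Q_0+T)T\lesssim k_1,\\
\textstyle\int_\Sigma T^4\lesssim k_1^2,\qquad
\int_\Sigma Q_0^2T^2\lesssim k_2 .
\end{gathered}
\end{equation}
Derivatives with respect to $d$ require care, because a unit change of $d$
shifts each soliton by about $N/2\pi$. We take them at fixed ${\bf r}/d$,
that is, with $D=\partial_d+d^{-1}{\bf r}\cdot\nabla$. Then
$D^jQ_n=(\xi_n/d)^jQ^{(j)}(\xi_n)$. The bounds (\ref{tails}) remain true
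when each $Q_n$ is multiplied by $(1+\xi_n/d)^3$, so they also control
three derivatives.

The angular harmonics of a function $h\in\cH$ are $m+jN$, and
$|m+jN|\ge m$. Hence, on each circle,
\begin{equation}\label{hardy}
\textstyle\oint|h_\varphi|^2d\varphi\ge m^2\oint|h|^2d\varphi .
\end{equation}
This makes the embeddings $\cH\subset L^j(\Sigma)$, $2\le j<\infty$,
uniform in $N$, although the sector is narrow. Indeed, we may cut $\Sigma$
into cells of size $\min(1,r/N)$, apply the scaled Sobolev inequality to
each cell, and bound the term $N^2|h|^2/r^2$ by Eq.~(\ref{hardy}).

Now we construct the {\em exact effective potential}. Stationary states are
the critical points of $S=(H+P)/2N$, whose gradient is
$S'(u)=-\Delta u+u-g(u)$. We split $\cH=\cH_+\oplus\cH_-$ according to
$h(r,-\varphi)=\pm h^*(r,\varphi)$, and note that $u\in\cH_+$. Let
$\chi\ge0$ be a smooth cutoff, equal to one on $[0,1]$ and to zero beyond
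$2$. We define $Y\in\cH_+$ by $Y=\chi(\xi_0)\partial_xQ_0$ in $\Sigma$, and
we solve
\begin{equation}\label{LS}
S'(u+w)=\mu Y,\qquad \ip{Y}{w}=0
\end{equation}
for $w\in\cH_+$ and a real number $\mu$.

The linearization of Eq.~(\ref{LS}) at $w=0$ is Fredholm of index zero, and
its inverse is uniformly bounded. Otherwise there would be a sequence with
$d\to\infty$ and $\|w\|+|\mu|=1$ whose images tend to zero. Its weak limit,
taken around ${\bf r}_0$, obeys $[-\Delta+1-g'(Q)]w=\mu Y$. Pairing with
$Q_x$ gives $\mu=0$, and then the mirror symmetry and the condition
$\ip{Y}{w}=0$ give $w=0$. Since $g'(u)$ is uniformly localized by
Eq.~(\ref{tails}), we would have $\|w\|^2=\ip{g'(u)w}{w}+o(1)\to0$ along
the sequence, a contradiction.

The residual $S'(u)=\sum e^{in\theta}g(Q_n)-g(u)$ is $O((Q_0+T)^2T)$. Its
$L^2(\Sigma)$ norm is therefore $O(k_1)$, and so are the norms of its first
three $D$-derivatives. All derivatives of $g$ are bounded. The implicit
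function theorem, applied in the coordinates that dilate with the ring,
gives a smooth family $U_d=u+w$ with
\begin{equation}\label{w}
\|D^jw\|\lesssim k_1,\qquad 0\le j\le3 .
\end{equation}
Each $U_d$ solves the stationary equation outside a compact set, so it
decays exponentially with its derivatives. We define
\[
W(d)=S(U_d),\qquad Z=\partial_dU_d=DU_d-d^{-1}{\bf r}\cdot\nabla U_d .
\]
Then $W'=\mu\ip{Y}{Z}$, and
$\ip{Y}{Z}\simeq-(R/d)\int\chi Q_x^2\neq0$. Thus, {\em every critical
point of $W$ gives an exact solution of Eq.~(\ref{nls})}.

By Eq.~(\ref{w}) and Taylor's formula, $W-S(u)$ and its first three
derivatives are $O(k_1^2)$. To calculate $S(u)$, we put $G(u)=F(|u|^2)/2$
and use $(1-\Delta)Q_n=g(Q_n)$. This gives the identity
\begin{gather*}
S(u)=S_0-\frac12\sum_{n\ne0}\cos(n\theta)\,\cJ(d_n)-\int_\Sigma B,\\
B=G(u)-\sum_nG(Q_n)-\sum_{n\ne l}\cos[(n-l)\theta]\,g(Q_n)Q_l,
\end{gather*}
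where $S_0$ is the value of $(H+P)/2$ for one soliton. The terms of order
zero and one in $v$ cancel in $B$, so that $B=O((Q_0+T)^2T^2)$. The same
bound, with the weights introduced after Eq.~(\ref{tails}), holds for
$D^jB$. Also, $\cJ^{(j)}=O(\cJ)$. Hence,
\begin{equation}\label{C3}
|W'|+|W''|+|W'''|\lesssim k_2 .
\end{equation}
Separating the quartic part $|u|^4/4$ of $G$, we find more precisely
\begin{multline*}
B=Q_0^2\big[\tfrac12|v|^2+({\rm Re}\,v)^2\big]\\
+O\big(Q_0T^3+T^4+(Q_0+T)^4T^2\big).
\end{multline*}
By Eq.~(\ref{tails}) and the Schwarz inequality, the integral of the error
is $O(k_1\sqrt{k_2})=O(d^{-1/4}k_2)$. In the main term, the solitons with
$|n|\ge2$ contribute $O(e^{-5d/2})$, by the formula for $\cX$. The two
first neighbors give ${\rm Re}\,v=-\epsilon(Q_1+Q_{-1})$, which is
negligible, and their product obeys
$Q_1Q_{-1}\lesssim e^{-d_2}/d\lesssim k_1^2$. What remains is
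$\frac12\int_\Sigma Q_0^2(Q_1^2+Q_{-1}^2)=\int_\Sigma Q_0^2Q_1^2$. We may
extend this integral to the half-plane $\xi_0<\xi_1$, where it equals
$\cX(d)/2$. In the added region $\xi_0\ge d/2$ and $\xi_1\ge d_2/2$, so the
error is $O(e^{-5d/2})$. Collecting the terms, we arrive at
\begin{multline}\label{W}
W=S_0+2\pi A^2\big[\epsilon K_0(d)+K_0(d_2)-\Gamma K_0(2d)\big]\\
+O(d^{-1/4}k_2),
\end{multline}
where $K_0(d_2)=k_2\,[e^{\pi^2d/N^2}+o(1)]$. The three terms in the bracket
are the three interactions described in the introduction.

Let $d_*$ be the leading term in Eq.~(\ref{spacing}). If $4m>N$, then
$\epsilon\ge\sin(\pi/2N)\ge1/N$, so that $d_*/N^2\to0$. For $d=d_*+t$ and
$|t|\le1$, Eq.~(\ref{W}) becomes an {\em inverted Morse potential},
\[
\frac{W-S_0}{2\pi A^2(\Gamma-1)K_0(2d_*)}=2e^{-t}-e^{-2t}+o(1).
\]
By Eq.~(\ref{C3}) and interpolation, the convergence holds with two
derivatives. Thus, $W$ has a maximum at $t=o(1)$, where
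\begin{equation}\label{W2}
W''=-4\pi A^2(\Gamma-1)k_2\,[1+o(1)].
\end{equation}
If $4m=N$, then $W-S_0=2\pi A^2k_2[\Gamma^{d/d_*}-\Gamma+o(1)]$ on
$[d_*/2,2d_*]$. Fix a small $\eta>0$. For large $N$ this function is
negative up to $(1-\eta)d_*$ and positive at $(1+\eta)d_*$. Beyond
$(1+2\eta)d_*$ it is exponentially smaller than that positive value. It
therefore has an interior maximum at $d_*[1+o(1)]$. This proves the
existence of the clusters and Eq.~(\ref{spacing}). From now on, $d$ is the
point of maximum and $U=U_d$.

To find the {\em angular momentum}, we first check that
$\|LU\|\lesssim R$. Differentiating the stationary equation in $\varphi$,
we get $\|U_\varphi\|^2=\ip{g'(U)U_\varphi}{U_\varphi}$, where
$g'(U)=O(|U|^2)$. A large fixed disk around ${\bf r}_0$ contributes
$O(R^2)$. The rest contributes at most $\|U_\varphi\|^2/2$, by
Eqs.~(\ref{tails}) and (\ref{w}), and the bound follows. The
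$L^2(\Sigma)$ norms of $Lu$ and $LDu$ are also $O(R)$, and
\begin{align*}
\ip{LU}{U}-\ip{Lu}{u}&=\ip{LU+Lu}{w},\\
\ip{LU}{DU}-\ip{Lu}{Du}&=\ip{LU}{Dw}+\ip{w}{LDu}.
\end{align*}
Since $\partial_d\ip{Lu}{u}=2\ip{Lu}{Du}+2\ip{Lu}{u}/d$, and likewise for
$U_d$, both $M/N$ and its $d$-derivative are given, up to $O(Rk_1)$, by the
exact expression
\[
\ip{Lu}{u}=-2R\sum_{0<n<N/2}\sin(n\theta)\cos\frac{\pi n}{N}\;\cC'(d_n).
\]
With $(\ell K_1)'=-\ell K_0$, this yields Eq.~(\ref{M}) and completes the
proof of (A). It also yields the first of the relations
\begin{equation}\label{b}
b\equiv\ip{LU}{Z}\simeq-\pi A^2Rd\,k_1,\qquad \ip{U}{Z}=O(k_1).
\end{equation}
The second one follows from Eq.~(\ref{w}) and
$\ip{u}{u}=P_0+\sum_{n\ne0}\cos(n\theta)\,\cC(d_n)$.

The large factor $d$ in Eq.~(\ref{b}) is the origin of the {\em gyroscopic
stabilization}. Let $\cL=S''(U)$. The weak-limit argument used for
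Eq.~(\ref{LS}) transfers the coercivity of one soliton to the sector:
\begin{equation}\label{coer0}
\ip{\cL h}{h}\ge c\|h\|^2-C\sum_e\ip{e}{h}^2 .
\end{equation}
Here $e$ runs over $Q_0$ and $Y$ if $h\in\cH_+$, and over $iQ_0$ and
$\partial_yQ_0$ if $h\in\cH_-$. The two subspaces are not coupled by $\cL$.
On $\cH_-$, the form is positive in codimension two, and it has two
independent zero modes, $iU$ and $U_\varphi$. It is therefore coercive on
their orthogonal complement.

On $\cH_+$, we write $h=tZ+h_\perp$ with $\ip{Y}{h_\perp}=0$.
Differentiating Eq.~(\ref{LS}) at $\mu=0$ gives $\cL Z=\mu'Y$. Hence the
cross term vanishes, and $\ip{\cL Z}{Z}=W''$. If $\ip{U}{h}=0$, then
Eq.~(\ref{b}) gives $\ip{Q_0}{h_\perp}=O(k_1|t|)+o(\|h_\perp\|)$. We obtain
\begin{equation}\label{gyro}
\begin{gathered}
\ip{\cL h}{h}\ge(W''-Ck_1^2)\,t^2+c\|h_\perp\|^2,\\
|bt-\ip{LU}{h}|\le CR\|h_\perp\| .
\end{gathered}
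\end{equation}
If also $\ip{LU}{h}=0$, the term with $t^2$ is at most of the order
$(R^2k_2/b^2)\|h_\perp\|^2\sim d^{-3/2}\|h_\perp\|^2$, and the form is
positive. Consequently, for each cluster there are $c_U,C_U>0$ such that
\begin{equation}\label{coer}
\ip{\cL h}{h}\ge c_U\|h\|^2-C_U\big[\ip{U}{h}^2+\ip{LU}{h}^2\big]
\end{equation}
for all $h\in\cH$ orthogonal to $iU$ and $U_\varphi$.

Next, let $\beta$ be the minimum of $\ip{\cL h}{h}$ over $h\in\cH_+$ with
$\ip{U}{h}=0$ and $\ip{LU}{h}=1$. By Eq.~(\ref{coer}) it is attained at
some $Z_*$. This function solves
\begin{equation}\label{Zstar}
\cL Z_*=\beta LU+\alpha U
\end{equation}
with a real $\alpha$, so it is smooth and exponentially localized. For
$4m>N$ we claim that
\begin{equation}\label{beta}
\beta=(W''/b^2)\,[1+o(1)]<0 .
\end{equation}
The lower bound follows from Eq.~(\ref{gyro}), because
$b^2t^2\le1+d^{-1}+CdR^2\|h_\perp\|^2$ and $k_1^2=o(|W''|)$. For the upper
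bound we take $h=Z+c_1\chi(\xi_0)Q_0$, with $c_1=O(k_1)$ chosen so that
$\ip{U}{h}=0$. Then $\ip{\cL h}{h}=W''+O(k_1^2)$ and
$\ip{LU}{h}=b+O(Rk_1)$, and it remains to normalize $h$.

We now come to the {\em nonlinear dynamics}. The cluster is fixed, and the
constants may depend on it. Angular momentum was used in a stability
criterion for spiraling beams by Skryabin, McSloy, and Firth \cite{SMF}.
However, Eq.~(\ref{coer}) does not imply stability in the usual way
\cite{GSS}, because $M$ is unbounded on $H^1$: weak radiation far from the
axis can carry a large angular momentum. We therefore localize $M$, in the
spirit of Ref.~\cite{MMT}, and control its leakage by a Morawetz-type
estimate \cite{LinStrauss} that exploits the centrifugal barrier
(\ref{hardy}).

As long as $E$ stays close to the rotated and phase-shifted copies of $U$,
we can write
\[
E=e^{i(z+\gamma)}(U+h)(r,\varphi-\Phi),\quad
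\ip{iU}{h}=\ip{U_\varphi}{h}=0 .
\]
Initially $\gamma$, $\Phi$, and $\|h\|$ are $O(\delta)$. Assume that
$\|h\|\le\Lambda\delta$ up to some $z\le\delta^{-m}$, where $\Lambda$ is a
large constant. We will improve this bound for small $\delta$. For a vector
field ${\bf a}$ that is bounded with three derivatives, Eq.~(\ref{nls})
gives the virial identity
\begin{multline}\label{vir}
\frac{d}{dz}{\rm Im}\!\int\! E^*{\bf a}\cdot\nabla E
=\int\Big[2\,\partial_ja_l\,{\rm Re}(\partial_jE^*\partial_lE)\\
-\tfrac12|E|^2\Delta\,{\rm div}\,{\bf a}-(If-F)\,{\rm div}\,{\bf a}\Big].
\end{multline}
We put $q=m+3$ and $\rho=\delta^{-1+1/q}$, so that
$\rho^{-q}=\delta^{m+2}$, and we first choose the radial field
${\bf a}=a(r){\bf e}_r$ with
\[
a=(1-\tau)^{q^2},\qquad \tau=[1+(r/\rho)^{1/q}]^{-1}.
\]
Then $a\le\min\{1,(r/\rho)^q\}$, $\omega\equiv a'=q\tau a/r$, and
${\rm div}\,{\bf a}=\omega+a/r$. After an integration by parts, the
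quadratic terms in Eq.~(\ref{vir}) become the integral of
\[
2\omega\Big|E_r+\frac{\omega'E}{2\omega}\Big|^2
+\frac{2a}{r^3}|E_\varphi|^2
+\frac{|E|^2}{2}\Big[\omega\Delta\ln\omega-\Delta\frac ar\Big].
\]
Using $r\tau'=-\tau(1-\tau)/q$, we find that the last bracket equals
\[
-\frac{a}{r^3}\big[(q+q^{-1})\tau^2(1-\tau)+(q\tau-1)^2-\tau(1-\tau)\big],
\]
which is at least $-q^2a/r^3$. We may assume $m\ge8$, so that $q^2\le2m^2$.
By Eq.~(\ref{hardy}), the last term then takes away at most half of the
angular one. Since $\omega'^2/\omega\lesssim a/r^3$, the quadratic terms
are bounded from below by $c\cD$, where
\[
\cD=\int\big(\omega|E_r|^2+ar^{-3}|E_\varphi|^2\big).
\]

The nonlinear term in Eq.~(\ref{vir}) is $O(\int ar^{-1}|E|^4)$, because
$0\le If-F\le I^2/2$. Weighted integrals of $U$ are $O(\rho^{-q})$. For the
part with $h$, we use Eq.~(\ref{sob}) with $v=\sqrt{a/r}\,|h|^2$, and then
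Eq.~(\ref{hardy}):
\[
\int\frac ar|h|^4\lesssim\|h\|^2\int\frac ar|\nabla h|^2
\lesssim\Lambda^2\delta^2\Big(\frac{\cD}{\delta}+\rho^{-q}\Big).
\]
The last step holds because $a/r\le\omega/\delta$ where $\tau\ge\delta$,
while $a/r\lesssim\delta^q\le\rho^{-q}$ elsewhere. For small $\delta$, the
right-hand side of Eq.~(\ref{vir}) is thus at least $c\cD/2-C\rho^{-q}$.
The quantity differentiated on the left is
$O(\Lambda^2\delta^2+\rho^{-q})$. Hence,
\begin{equation}\label{mor}
\int_0^z\cD\,dz\lesssim\Lambda^2\delta^2+z\,\delta^{m+2}
\lesssim\Lambda^2\delta^2 .
\end{equation}

Next, we take ${\bf a}=\chi(r/\rho)\,r{\bf e}_\varphi$, which has no
divergence. For $M_\rho=\int\chi(r/\rho)E^*LE$, Eq.~(\ref{vir}) gives
\[
\Big|\frac{dM_\rho}{dz}\Big|\lesssim\int_{\rho<r<2\rho}|\nabla E|^2
\lesssim\rho\,\cD .
\]
On the other hand, $M_\rho=M[U]+2N\ip{LU}{h}+O(\rho\|h\|^2)$, up to terms
exponentially small in $\rho$. Together with Eq.~(\ref{mor}) and the
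conservation of power, this shows that
\begin{equation}\label{cons}
\begin{gathered}
\ip{LU}{h(z)-h(0)}=O(\Lambda^2\delta^{1+1/q}),\\
\ip{U}{h(z)-h(0)}=O(\Lambda^2\delta^2).
\end{gathered}
\end{equation}
The conservation of $S$ gives
$\ip{\cL h}{h}=O(\delta^2+\Lambda^3\delta^3)$. Now Eq.~(\ref{coer}) yields
\[
\|h\|^2\le C\delta^2\big(1+\Lambda^3\delta+\Lambda^4\delta^{2/q}\big),
\]
with $C$ independent of $\Lambda$. If $\Lambda^2>4C$ and $\delta$ is small,
this is less than $\Lambda^2\delta^2/2$. By continuity, the assumed bound
holds up to $z=\delta^{-m}$, and (B) is proved.

Finally, we calculate the {\em angular velocity}. The perturbation obeys
\[
ih_z=S'(U+h)+\gamma'(U+h)-\Phi'L(U+h).
\]
Pairing this equation with the independent functions $U$ and $LU$ removes
the left-hand side and gives $\gamma',\Phi'=O(\delta)$. Pairing it with
$Z_*$ and using Eq.~(\ref{Zstar}), we get
\[
\frac{d}{dz}\big[\Phi+\ip{ih}{Z_*}\big]
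=\beta\ip{LU}{h}+\alpha\ip{U}{h}+O(\delta^2).
\]
For equal powers, $\ip{U}{h}=O(\delta^2)$. Since $LU$ is orthogonal to $iU$
and $U_\varphi$, we also have $\ip{LU}{h(0)}=\Delta M/2N+O(\delta^2)$.
Integration with the help of Eq.~(\ref{cons}) gives Eq.~(\ref{rot}) with
${\cal I}_{\rm eff}=2N/\beta$. Equations (\ref{W2}), (\ref{b}), and
(\ref{beta}) then give Eq.~(\ref{inertia}), and (C) is proved.

For example, take the input $U+\eta LU$ with a small real $\eta$, and
rescale its amplitude to restore the power. Then $\delta\sim|\eta|$ and
$\Delta M\simeq2\eta(\int|LU|^2-M^2/P)$, where the bracket is positive
because $U$ is not a single angular harmonic. The ring keeps its shape for
a number of full turns at least of the order $|\eta|^{1-m}$, in either
direction. Its response differs from the rigid-body law
$\Omega=M/\int r^2|E|^2$ used for compact rings in Ref.~\cite{DK}. Our
cluster stands still with $M>0$, and it turns {\em backwards} when $M$ is
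increased.

We should stress the limits of these results. They hold at every
saturation, and the number of admissible charges grows linearly with $N$.
However, we have not estimated $N_0$ and $\epsilon_0$, and the proof does
not cover the small, strongly overlapping rings simulated in
Ref.~\cite{DK}. The stationary clusters are exact for all $z$, whereas the
rotating ones are controlled over a finite, although arbitrarily large,
number of turns. Statement (B) allows arbitrary small perturbations with
the symmetry of the ring, including radiation. It does not exclude the
symmetry-breaking instability noted in Ref.~\cite{DK}.

In conclusion, we have proved that staircase-phase soliton rings are exact,
radiationless bound states of a homogeneous saturable medium, and that they
extend into the range $\theta>\pi/2$, where the original theory predicts
expansion. They are bound by cross-phase attraction and stabilized radially
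by the angular momentum stored between the solitons. Their size, angular
momentum, and rotational response are all determined by a single number,
the amplitude of the soliton tail.

\begin{thebibliography}{99}
\bibitem{Science} G.I. Stegeman and M. Segev, Science {\bf 286}, 1518
(1999).
\bibitem{necklace} M. Solja\v{c}i\'c, S. Sears, and M. Segev, Phys. Rev.
Lett. {\bf 81}, 4851 (1998).
\bibitem{DK} A.S. Desyatnikov and Yu.S. Kivshar, Phys. Rev. Lett.
{\bf 88}, 053901 (2002); arXiv:nlin/0112039.
\bibitem{azimuthon} A.S. Desyatnikov, A.A. Sukhorukov, and Yu.S. Kivshar,
Phys. Rev. Lett. {\bf 95}, 203904 (2005).
\bibitem{competing} Y.V. Kartashov, L.-C. Crasovan, D. Mihalache, and
L. Torner, Phys. Rev. Lett. {\bf 89}, 273902 (2002).
\bibitem{nonlocal} D. Buccoliero, A.S. Desyatnikov, W. Krolikowski, and
Yu.S. Kivshar, Phys. Rev. Lett. {\bf 98}, 053901 (2007).
\bibitem{flattop} D.A. Zezyulin, arXiv:2608.11885.
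\bibitem{WY} J. Wei and S. Yan, Calc. Var. Partial Differ. Equ. {\bf 37},
423 (2010). The use of the number of peaks as the large parameter of a
Lyapunov--Schmidt reduction is taken from this work.
\bibitem{MPW} M. Musso, F. Pacard, and J. Wei, J. Eur. Math. Soc.
{\bf 14}, 1923 (2012); for nondegeneracy, see W. Ao, M. Musso, and J. Wei,
arXiv:1505.07488.
\bibitem{AMPW} W. Ao, M. Musso, F. Pacard, and J. Wei, J. Funct. Anal.
{\bf 270}, 884 (2016); arXiv:1401.0271.
\bibitem{Caz} T. Cazenave, {\em Semilinear Schr\"odinger Equations} (AMS,
Providence, 2003).
\bibitem{BGK} H. Berestycki, T. Gallou\"et, and O. Kavian, C. R. Acad.
Sci. Paris, S\'er. I {\bf 297}, 307 (1983).
\bibitem{Kwong} M.K. Kwong, Arch. Ration. Mech. Anal. {\bf 105}, 243
(1989); S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J.
Math. Anal. {\bf 39}, 1070 (2007).
\bibitem{VK} N.G. Vakhitov and A.A. Kolokolov, Radiophys. Quantum
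Electron. {\bf 16}, 783 (1973). The stability of the saturable soliton is
well known; we include a proof so that no numerical input is needed.
\bibitem{Weinstein} M.I. Weinstein, SIAM J. Math. Anal. {\bf 16}, 472
(1985); Commun. Pure Appl. Math. {\bf 39}, 51 (1986).
\bibitem{SMF} D.V. Skryabin, J.M. McSloy, and W.J. Firth, Phys. Rev. E
{\bf 66}, 055602(R) (2002).
\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal.
{\bf 94}, 308 (1990).
\bibitem{MMT} Y. Martel, F. Merle, and T.-P. Tsai, Duke Math. J.
{\bf 133}, 405 (2006).
\bibitem{LinStrauss} J.-E. Lin and W.A. Strauss, J. Funct. Anal. {\bf 30},
245 (1978).
\end{thebibliography}

\end{document}
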